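\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{aux}{Auxiliary lemma}
\newtheorem*{main}{Main theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hf}{\tfrac12}

\title{The full moment conjecture of the Riemann zeta function\\ and the maximal size of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjecture of Conrey, Farmer, Keating, Rubinstein, and Snaith predicts the shifted moments of the Riemann zeta function up to a square-root error. We prove an unconditional inequality that bounds every Dirichlet $L$-function, uniformly in the modulus and the height, in terms of the errors in this conjecture for zeta alone.

It follows that the conjecture for zeta implies the Lindel\"of hypothesis for all Dirichlet $L$-functions. A version that is uniform in the order of the moment implies $\log|L(1/2+it,\chi)|\le C\sqrt{\log Q\log\log Q}$, where $Q$ is the analytic conductor, and implies that zeta attains this order. This is the order predicted by Farmer, Gonek, and Hughes.
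\end{abstract}

\tableofcontents

\section{Introduction}

One reason to study high moments of the zeta function is that they control
$m_T:=\max_{0\le t\le T}|\zeta(1/2+it)|$. Hardy and Littlewood showed that the Lindel\"of hypothesis is equivalent to a bound for all the moments \cite[Ch.~13]{T}. The finer estimates available today are
\[
(\sqrt2+o(1))\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\le\log m_T\le\Big(\frac{\log 2}{2}+o(1)\Big)\frac{\log T}{\log\log T}.
\]
The first is due to de la Bret\`eche and Tenenbaum \cite{BT}, following Bondarenko and Seip \cite{BS}. The second is due to Chandee and Soundararajan \cite{CS}, on the Riemann hypothesis.

Farmer, Gonek, and Hughes \cite{FGH} conjectured that $\log m_T\sim(\frac12\log T\log\log T)^{1/2}$, and predicted the same order in terms of the conductor for other families. One of their arguments assumes the Keating--Snaith asymptotic for the $2k$-th moment with $k$ of order $(\log T/\log\log T)^{1/2}$. Lower order terms matter for such $k$. Hiary and Rubinstein \cite{HR} studied these terms, and recovered the upper bound of \cite{FGH} from the full moment conjecture together with a conjectured bound for its coefficients. Recent numerical evidence is given in \cite{C+}.

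In these arguments each family is bounded by its own moments. We show that the moments of zeta suffice for all Dirichlet $L$-functions.

To state the conjecture, let $z=(z_1,\ldots,z_{2k})$ and
\[
f(t;z):=\prod_{j=1}^k\zeta(\hf+it+z_j)\,\zeta(\hf-it-z_{k+j}).
\]
For a prime $p$ put $x_i=p^{-1/2-z_i}$ and $y_j=p^{-1/2+z_{k+j}}$, where $1\le i,j\le k$. With $h_n$ the complete homogeneous symmetric polynomial, define
\[
A_p:=\prod_{i,j=1}^k(1-x_iy_j)\sum_{n\ge0}h_n(x)h_n(y),\qquad A(z):=\prod_pA_p,\qquad
G(z):=A(z)\prod_{i,j=1}^k\zeta(1+z_i-z_{k+j}).
\]
The predicted local mean of $f$ is
\begin{equation}\label{eq:W}
W(t;z):=\sum_{S}\Big(\frac t{2\pi}\Big)^{\sum_{i\in S}z_i-\sum_{i\le k}z_i}\,G(z_S,z_{S^c}),
\end{equation}
where $S$ runs over the $k$-element subsets of $\{1,\ldots,2k\}$. The poles in \eqref{eq:W} cancel, and $W(t;0)=P_k(\log(t/2\pi))$ is the moment polynomial. Let
\[
E_k(T;z):=\int_1^T\big(f(t;z)-W(t;z)\big)\,dt .
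\]
Fix $0<\eta\le1/5$, as small as one likes. We use the conjecture of Conrey, Farmer, Keating, Rubinstein, and Snaith \cite{CFKRS} in the following form: for every $k$ and every $\varepsilon>0$,
\begin{equation}\label{eq:conj}
E_k(T;z)\ll_{k,\varepsilon}T^{1/2+\varepsilon}\qquad\text{for }T\ge1,\ \re z_j=0,\ |z_j|\le T^\eta .
\end{equation}
The uniformity in the shifts is part of what we assume. For $k=1$, much larger shifts were treated by Bettin \cite{Be}.

\subsection{Results}

The error in the conjecture is measured by
\[
\mathcal E_k(\delta):=1+\sup\big\{T^{-1/2-\delta}|E_k(T;z)|\;:\;T\ge1,\ \re z_j=0,\ |z_j|\le T^\eta\big\},
\]
so \eqref{eq:conj} says that $\mathcal E_k(\delta)$ is finite for every $\delta>0$.

\begin{main}
There is a constant $C$, depending only on $\eta$, with the following property. Let $\chi$ be a primitive character modulo $q>1$, let $\sigma\ge1/2$ and $y\in\mathbb R$, and put $Q=q(|y|+16)$. Then for every integer $k\ge2$ and every $0<\delta\le1/10$,
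\begin{equation}\label{eq:main}
\log|L(\sigma+iy,\chi)|\le C\Big(\delta\log Q+\frac{\log Q}{k}+k\log\frac k\delta+\frac{\log\mathcal E_k(\delta)}{k}\Big).
\end{equation}
The same bound holds for $\log|\zeta(1/2+iy)|$, with $q=1$.
\end{main}

Taking $k$ large and $\delta$ small gives the following.

\begin{cor}\label{cor:lind}
Conjecture \eqref{eq:conj} implies that $L(1/2+iy,\chi)\ll_\varepsilon Q^\varepsilon$, uniformly in $y$ and in the primitive character $\chi$.
\end{cor}

\noindent
Remarks: 1) The closest earlier result we know is the Linnik--Sprind\v zuk theorem. On the Riemann hypothesis, it expresses the generalized Riemann hypothesis (GRH) through twisted sums over the zeros of zeta; see \cite{Ba,Su} for its history and extensions. We borrow its device of passing to additive characters through a gamma factor. For the second moment, related identities are known as reciprocity formulas; see \cite{Ta} and its references. Hughes and Young \cite{HY} studied twisted forms of the moment conjecture, and Conrey and Keating \cite{CK} integrate over shifts to obtain Dirichlet polynomials. What is needed here, and is new as far as we know, is to pass from untwisted moments to $L(s,\chi)^k$ while losing a power of $Q$ that \emph{does not grow with $k$}.

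2) The zero-free half-plane of \cite{O} gives the Lindel\"of bound for $\sigma>7/8$. GRH gives it for $\sigma=1/2$, with $\log|L|\le C\log Q/\log\log Q$. A proof of GRH for Dirichlet $L$-functions by Alp\"oge is reported in \cite{A}. We have not examined it and do not use it. It would supersede Corollary~\ref{cor:lind} and remove one hypothesis from Corollary~\ref{cor:one}. Theorem~\ref{thm:max} goes well beyond the known consequences of GRH.

\medskip
The idea of the proof is as follows. By integrating over two shifts, we replace $k$ of the $2k$ factors of $f$ by single terms of their Dirichlet series. This leaves $F(t)(q/a)^{it}$, where
\[
F(t):=\zeta(\hf+it)^{k-1}\zeta(\hf-it).
\]
By the functional equation, averages of $F(t)(q/a)^{it}$ are sums of $d_k(n)e^{-2\pi ian/q}$, where $d_k$ is the $k$-fold divisor function. Summing over $a$ produces $L(s,\chi)^k$, and we then take $k$-th roots. Most of the work lies in bounding the terms of \eqref{eq:W} off the imaginary axis, uniformly in $k$.

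\subsection{An application to the maximal size of Dirichlet $L$-functions}

Square-root cancellation suggests that $E_k$ is about as large as the square root of the integral of $|\zeta|^{4k}$. The bound for the moment polynomials conjectured in \cite{HR} makes this at most $T^{1/2}(k\log 3T)^{O(k^2)}$. This heuristic leads us to a uniform version of \eqref{eq:conj}: for some constant $D$,
\begin{equation}\label{eq:U}
|E_k(T;z)|\le T^{1/2}(k\log3T)^{Dk^2}\qquad\text{for }k\ge2,\ T\ge1,\ \re z_j=0,\ |z_j|\le T^\eta .
\end{equation}
This is stronger than what is conjectured in \cite{CFKRS}. It does not require the main term to exceed the error when $k$ is large.

\begin{thm}\label{thm:max}
Assume \eqref{eq:U}. Then, in the notation of the main theorem,
\begin{equation}\label{eq:fgh}
\log|L(\sigma+iy,\chi)|\le C\sqrt{\log Q\log\log Q}.
\end{equation}
Moreover $\log m_T\asymp\sqrt{\log T\log\log T}$ as $T\to\infty$. The constants depend only on $\eta$ and $D$.
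\end{thm}

Indeed, $T^{-\delta}(\log3T)^N\le3(N/\delta)^N$, so \eqref{eq:U} gives $\mathcal E_k(\delta)\le(k/\delta)^{O(k^2)}$. Both upper bounds now follow from \eqref{eq:main} with $\delta=1/(10\log Q)$ and $k=1+\lceil(\log Q/\log\log Q)^{1/2}\rceil$. The lower bound for $m_T$ is proved in \S\ref{sec:large}.

The theorem is conditional, and it does not give the constants conjectured in \cite{FGH}. At $s=1$, however, the order of magnitude already yields sharp constants.

\begin{cor}\label{cor:one}
Assume \eqref{eq:U} and GRH. For primitive $\chi$ modulo $q$, as $q\to\infty$,
\[
\Big(\frac{\pi^2}{6e^\gamma}+o(1)\Big)\frac1{\log\log q}\le|L(1,\chi)|\le(e^\gamma+o(1))\log\log q,
\]
and the least positive $n$ with $\chi(n)\ne1$ is at most $(\log q)^{1+o(1)}$.
\end{cor}

On GRH alone, Littlewood's bounds \cite{L} are weaker by a factor of $2$, and Ankeny's exponent \cite{An} is $2$. The constants above are best possible, by Chowla \cite{Ch}.

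\begin{proof}
We follow Littlewood's argument. Fix a small $\varepsilon>0$. By \eqref{eq:fgh} and the Borel--Carath\'eodory theorem on discs centered at $2+iy$, we have $\log L(\sigma+iy,\chi)\ll_\varepsilon(\log Q)^{1/2+\varepsilon}$ for $\sigma\ge1/2+\varepsilon$. Mellin inversion gives
\[
\sum_{n\ge2}\frac{\Lambda(n)\chi(n)}{n\log n}e^{-n/x}=\log L(1,\chi)+O\big(x^{-1/2+\varepsilon}(\log q)^{1/2+\varepsilon}\big).
\]
With $x=(\log q)^{1+10\varepsilon}$ we get $L(1,\chi)\sim\prod_{p\le x}(1-\chi(p)/p)^{-1}$, and Mertens' theorem gives the first claim.

Similarly, for a fixed nonzero smooth $w\ge0$ supported in $[1,2]$, the sum of $\Lambda(n)\chi(n)w(n/x)/\log n$ is $O((x\log q)^{1/2+\varepsilon})$. If $\chi(n)=1$ for all $n\le2x$, this sum is $\gg x/\log x$. The second claim follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Until \S\ref{sec:large}, the constant $C$ and all implied constants depend at most on $\eta$, unless indicated otherwise. The value of $C$ may change from line to line. We may assume that $\mathcal E_k(\delta)$ is finite. Put
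\[
R:=(k/\delta)^{k^2}\mathcal E_k(\delta),\qquad\rho:=\frac{\delta}{100k},\qquad b:=\frac{3\rho}4,\qquad H:=2+\max_j|z_j|.
\]
We use the shifts
\[
z(u,v):=(u,\underbrace{0,\ldots,0}_{k},\underbrace{-v,\ldots,-v}_{k-1}),
\]
for which
\begin{equation}\label{eq:fuv}
f(t;z(u,v))=\zeta(\hf+it+u)\,\zeta(\hf-it+v)^{k-1}F(t).
\end{equation}
The proof rests on three bounds, which are established in \S\ref{sec:arith} and \S\ref{sec:zetas}.

\begin{itemize}
\item First bound (Lemma~\ref{lem:zeta}): for real $t$,
\begin{equation}\label{eq:b1}
|\zeta(\hf+it)|^k\le\big(R(|t|+2)\big)^C .
\end{equation}

\item Second bound (Lemma~\ref{lem:W}): if $|\re z_j|\le b$ for all $j$, then $W$ is holomorphic at $z$, and $|W(t;z)|\le(RH)^Ct$ for $t\ge1$. For $\re u=\re v=b$ there is a decomposition
\[
W(t;z(u,v))=\sum_{e=0}^1\sum_{\ell=0}^{k-1}W_{e,\ell}(t;u,v),
\]
in which $W_{0,0}$ is a polynomial in $\log t$ of degree at most $k^2$. The term $W_{1,0}$ continues holomorphically in $u$ to $b\le\re u\le(1-\delta)/2$. For $\ell\ge1$, the term $W_{e,\ell}$ continues holomorphically in $v$ to $b\le\re v\le(1-\delta)/(2\ell)$. In these ranges, for all $e,\ell$ and all $t>0$,
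\begin{equation}\label{eq:b2}
|W_{e,\ell}(t;u,v)|\le(RH)^C\,t^{-\re(eu+\ell v)}\big(t^{\delta/10}+t^{-\delta/10}\big).
\end{equation}

\item Third bound (Lemma~\ref{lem:E}): for all $T\ge1$ and all purely imaginary $z$, however large,
\begin{equation}\label{eq:b3}
|E_k(T;z)|\le(RH)^C\,T^{1/2+\delta}.
\end{equation}
\end{itemize}

They are combined in the following lemma, whose proof ends this section.

\begin{aux}
For integers $1\le a\le q$ there is a polynomial $P$, with $|P(\log t)|\le(qR)^C(t^\delta+t^{-\delta})$ for $t>0$, such that
\[
\Big|\int_1^T\big(F(t)(q/a)^{it}-P(\log t)\big)\,dt\Big|\le(qR)^CT^{1/2+\delta}\qquad\text{for all }T\ge1.
\]
\end{aux}

\begin{proof}[Proof of the main theorem]
The assertion about zeta follows from \eqref{eq:b1}, so let $q>1$. Write $\xi=re^{i\varphi}$ with $|\varphi|<\pi/2$, and put $\kappa=\cos\varphi$. Since $\chi$ is primitive,
\begin{equation}\label{eq:theta}
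\Theta(\xi):=\sum_{n\ge1}d_k(n)\chi(n)e^{-2\pi n\xi/q}
=\frac{\chi(-1)}{\tau(\bar\chi)}\sum_{a=1}^q\bar\chi(a)\,\Theta_a(\xi),
\end{equation}
where $\tau(\bar\chi)$ is the Gauss sum and $\Theta_a(\xi):=\sum_nd_k(n)e^{-2\pi n(\xi+ia)/q}$. We claim that
\begin{equation}\label{eq:claim}
|\Theta(\xi)|\le(qR)^C\kappa^{-3}r^{-1/2-\delta}\qquad\text{for }r\le\kappa/2 .
\end{equation}

Let $\omega=i\log(1-i\xi/a)$, so that $(\xi+ia)/q=(a/q)e^{i(\pi/2-\omega)}$. For $r\le\kappa/2$ we have
\begin{equation}\label{eq:omega}
|\omega-\xi/a|\le(r/a)^2,\qquad\re\omega\ge\kappa r/(2a),\qquad|\omega|\le2r/a\le1 .
\end{equation}
By Mellin inversion,
\[
\Theta_a(\xi)=\frac1{2\pi i}\int_{(2)}\Gamma(s)(2\pi)^{-s}\zeta(s)^k(q/a)^se^{-i(\pi/2-\omega)s}\,ds .
\]
Move the contour to $\re s=1/2$. The residue at $s=1$ is $O(C^kq^2)$, by Cauchy's formula on $|s-1|=1/4$. Using $\Gamma(s)(2\pi)^{-s}\zeta(s)=\zeta(1-s)/(2\cos\frac{\pi s}2)$, we obtain
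\[
\Theta_a(\xi)=\frac{e^{i\omega/2}}{2\pi}\sqrt{\frac qa}\int_{-\infty}^\infty F(t)(q/a)^{it}\frac{e^{-\omega t}}{1+ie^{-\pi t}}\,dt+O(C^kq^2).
\]
The last fraction differs from $e^{-\omega t}\mathbf 1_{t\ge1}$ by $O(e^{-|t|})$. By \eqref{eq:b1}, making this replacement costs at most $(qR)^C$.

Next replace $F(t)(q/a)^{it}$ by $P(\log t)$. By the auxiliary lemma, integration by parts, and \eqref{eq:omega}, this costs at most
\[
(qR)^C|\omega|(\re\omega)^{-3/2-\delta}\le(qR)^C\kappa^{-2}r^{-1/2-\delta}.
\]
For $t\ge1$, \eqref{eq:omega} also gives
\[
e^{i\omega/2-\omega t}-e^{-\xi t/a}\ll(r+r^2t)\,e^{-\kappa rt/(2a)}.
\]
So, by the bound for $P$, we may replace the weight by $e^{-\xi t/a}$ and extend the integral to $(0,\infty)$, at a cost of at most $(qR)^C\kappa^{-3}r^{-\delta}$.

Now $\int_0^\infty P(\log t)e^{-\xi t/a}dt$ is $\xi^{-1}$ times a polynomial in $\log\xi$. Inserting this in \eqref{eq:theta} gives
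\[
\Theta(\xi)=\xi^{-1}P^*(\log\xi)+O\big((qR)^C\kappa^{-3}r^{-1/2-\delta}\big),
\]
with a polynomial $P^*$ independent of $\xi$. But $L(s,\chi)^k$ is entire, so Mellin inversion shows that $\Theta(\xi)=O_{k,\chi}(\xi^{-1/2})$ as $\xi\to0$ through real values. Hence $P^*=0$, which proves \eqref{eq:claim}.

For $r\ge\kappa/2$, the inequality $e^{-x}\le x^{-2}$ gives $|\Theta(\xi)|\le\zeta(2)^kq^2(\kappa r)^{-2}$. The identity
\[
\int_0^\infty\Theta(re^{i\varphi})\,r^{s-1}dr=\Gamma(s)\Big(\frac q{2\pi}\Big)^se^{-i\varphi s}L(s,\chi)^k
\]
therefore extends from $1<\re s<2$ to $1/2+\delta<\re s<2$. Take $s=1/2+2\delta+iy$ and $|\varphi|=\pi/2-1/(|y|+16)$, with $\varphi y\ge0$. Then $\kappa\asymp1/(|y|+16)$, and $|\Gamma(s)e^{-i\varphi s}|\gg1$ by Stirling's formula. Thus
\[
|L(\hf+2\delta+iy,\chi)|\le(QR)^{C/k}.
\]
The same holds for $\bar\chi$. By the functional equation,
\[
L(s,\chi)\ll Q^{2\delta}(QR)^{C/k}
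\]
on the line $\re s=1/2-2\delta$. The Phragm\'en--Lindel\"of principle, applied to $L(s,\chi)(s+2)^{-2\delta-C/k}$, extends this to $1/2\le\re s\le2$. It is trivial for $\re s>2$. Taking logarithms gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of the auxiliary lemma]
Fix a smooth $\phi$ supported in $[-1/4,1/4]$ with $\phi(0)=1$. The function $\phi(n\log(x/n))$ equals $1$ at $x=n$ and vanishes at every other positive integer. Its Mellin transform $K_n$ is entire, and for each fixed $B$,
\begin{equation}\label{eq:K}
K_n(u)=n^{u-1}\int\phi(x)e^{ux/n}dx\ll_Bn^{\re u-1}(1+|u|/n)^{-B}\qquad(0\le\re u\le1).
\end{equation}
Apply Mellin inversion on $\re u=1$, and move the contour to $\re u=0$, past the pole at $u=1/2\mp it$. For $m\ge1$ and $t\ge1$ this gives
\begin{equation}\label{eq:filter}
\frac1{2\pi i}\int_{(0)}\zeta(\hf\pm it+u)^mK_n(u)\,du=d_m(n)\,n^{-1/2\mp it}+O_B\big(C^m(1+t/n)^{-B}\big).
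\end{equation}

For a function $g(u,v)$ on a pair of vertical lines with real parts in $[0,1/2]$, write
\[
\langle g\rangle:=\frac{\sqrt{aq}}{d_{k-1}(q)}\,\frac1{(2\pi i)^2}\iint g(u,v)K_a(u)K_q(v)\,du\,dv .
\]
Since $d_{k-1}(q)\ge1$, it follows from \eqref{eq:K} that
\begin{equation}\label{eq:avg}
|g|\le MH^B\quad\Longrightarrow\quad\langle g\rangle\ll_BMq^{2B+2}.
\end{equation}

Start with both lines on the imaginary axis. By \eqref{eq:fuv} and \eqref{eq:filter},
\[
\langle f(t;z(u,v))\rangle=F(t)\Big((q/a)^{it}+O_B\big(C^kq(1+t/q)^{-B}\big)\Big).
\]
For a large fixed $B$, the error term has integral at most $(qR)^C$ over $t\ge1$, by \eqref{eq:b1}. Hence \eqref{eq:b3} and \eqref{eq:avg} give
\[
\int_1^TF(t)(q/a)^{it}dt=\int_1^T\langle W(t;z(u,v))\rangle\,dt+O\big((qR)^CT^{1/2+\delta}\big).
\]

Move both lines to real part $b$, and decompose $W$ as in the second bound. Define $P(\log t):=\langle W_{0,0}\rangle$. This is a polynomial, because the degree of $W_{0,0}$ is bounded, and it has the stated size by \eqref{eq:b2} and \eqref{eq:avg}.

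In $W_{1,0}$ move the $u$-line to real part $(1-\delta)/2$. In $W_{e,\ell}$ with $\ell\ge1$, move the $v$-line to real part $(1-\delta)/(2\ell)$. By \eqref{eq:b2} and \eqref{eq:avg}, each of these $2k-1$ terms satisfies $|\langle W_{e,\ell}\rangle|\le(qR)^Ct^{-1/2+\delta}$ for $t\ge1$. Integrating over $t$ completes the proof.
\end{proof}

\section{The arithmetic factor}\label{sec:arith}

Put $X=\sum_i|x_i|$ and $Y=\sum_j|y_j|$. On replacing $x$ by $\lambda x$, the factor $A_p$ becomes a power series in $\lambda$ that is majorized by $e^{\lambda XY}/(1-\lambda XY)$ and has no linear term. Hence
\begin{equation}\label{eq:Ap}
|A_p-1|\le3(XY)^2\qquad\text{if }XY\le1/8 .
\end{equation}
So $A$ is holomorphic wherever all the numbers $z_i$, $-z_{k+j}$, and $z_i-z_{k+j}$ have real part greater than $-1/2$.

Let $0<\theta\le\delta/(100\log2k)$; for example, $\theta=\rho$. Call $z$ \emph{$\theta$-admissible} if there are $\sigma_1,\ldots,\sigma_k\ge0$ with
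\begin{equation}\label{eq:adm}
\sum_i\sigma_i\le\frac{1-\delta}2,\qquad\re z_i\ge-\sigma_i-\theta,\qquad\re z_{k+j}\le\theta\qquad(1\le i,j\le k),
\end{equation}
or if this holds for $(-z_{k+1},\ldots,-z_{2k},-z_1,\ldots,-z_k)$. Both $A$ and $G$ are invariant under this reflection, so in bounding them we may assume \eqref{eq:adm}. The function $A$ is holomorphic at every admissible point.

\begin{lem}\label{lem:A}
If $z$ is $\theta$-admissible, then $|A(z)|\le(k/\delta)^{Ck^2}$.
\end{lem}

\begin{proof}
Since $\sum_i(p^{\sigma_i}-1)\le p^{\sum\sigma_i}-1$, we have
\[
X\le kp^{-1/2+\theta}+p^{-\delta/2+\theta},\qquad Y\le kp^{-1/2+\theta},\qquad
XY\le k^2p^{-1+2\theta}+kp^{-1/2-\delta/4}.
\]
Let $N=100k^2$, and note that $N^{2\theta}\le2$.

\emph{The large primes.} For $p>N$ we have $XY\le1/8$, so \eqref{eq:Ap} gives
\begin{equation}\label{eq:largep}
\sum_{p>N}|\log A_p|\ll k^4N^{-1+4\theta}+k^2\sum_pp^{-1-\delta/2}\ll k^2\log(1/\delta).
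\end{equation}

\emph{The small primes.} Every $|x_i|$ and $|y_j|$ is at most $2^{-\delta/4}$, and $-\log(1-w)\ll w\log(1/\delta)$ for $0\le w\le2^{-\delta/4}$. Therefore
\[
|A_p|\le e^{XY}\prod_{i=1}^k(1-|x_i|)^{-1}(1-|y_i|)^{-1}\le\exp\big(XY+C(X+Y)\log(1/\delta)\big).
\]
The lemma follows, since $\sum_{p\le N}XY\ll k^2\log k$ and $\sum_{p\le N}(X+Y)\ll k^2$.
\end{proof}

The next lemma is needed only in \S\ref{sec:large}. As usual, $a_k=A(0)$.

\begin{lem}\label{lem:Areal}
If $k$ is large and the $z_j$ are real with $|z_j|\le2k^{-1/2}$, then $\log A(z)=\log a_k+O(k^{3/2}\log k)$.
\end{lem}

\begin{proof}
We compare each part of $\log A(z)$ with its value at $0$. By \eqref{eq:largep} with $\delta=1/10$, the sum $\sum_{p>N}\log A_p$ is holomorphic and $O(k^2)$ on the polydisc of radius $1/(1000\log2k)$. By Schwarz's lemma, it changes by $O(k^{3/2}\log k)$.

For $p\le N$, each $x_iy_j$ lies between the numbers $r_\pm=p^{-1\pm4/\sqrt k}$, and $r_+\le\min(3/5,2/p)$. So $\sum_{i,j}\log(1-x_iy_j)$ changes by $O(k^{3/2}p^{-1}\log p)$.

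The sum $\sum_nh_n(x)h_n(y)$ lies between $\Phi(r_-)$ and $\Phi(r_+)$, where
\[
1\le\Phi(r):=\sum_{n\ge0}\binom{n+k-1}{n}^2r^n\le(1-\sqrt r)^{-2k}.
\]
As $\log\Phi$ is convex in $\log r$, for $r\le3/5$ we have $r\Phi'(r)/\Phi(r)\ll\log\Phi(3r/2)\ll k\sqrt r$. So the logarithm of this sum changes by $O(k^{1/2}p^{-1/2}\log p)$. Summing over $p\le N$ gives the result.
\end{proof}

\section{The product of zetas}\label{sec:zetas}

For $|\re z_j|<1/4$, each term of \eqref{eq:W} has at most simple poles, along the hyperplanes $z_i=z_j$. A function that is symmetric in $z_i$ and $z_j$ cannot have a simple pole along $z_i=z_j$. Apart from the common factor $(t/2\pi)^{-\sum_{i\le k}z_i}$, the sum $W$ is symmetric in all its variables. So $W$ is holomorphic in this region. To bound it term by term, we first move away from the poles.

Call $z'$ \emph{separated} if $|z_i'-z_j'|\ge\rho/(80k^3)$ for all $i\ne j$.

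\begin{lem}\label{lem:sep}
Let $g$ be holomorphic near the closed polydisc of radius $\rho/4$ about $z$. Then this polydisc contains a separated point $z'$ with $|g(z)|\le|g(z')|$.
\end{lem}

\begin{proof}
Consider $z'=z+\lambda(1,2,\ldots,2k)$ with $|\lambda|\le r_0:=\rho/(8k)$. Two coordinates of $z'$ coincide for fewer than $2k^2$ values of $\lambda$. Some $r\in[r_0/2,r_0]$ differs from the moduli of all these values by at least $r_0/(10k^2)$. Apply the maximum principle on $|\lambda|\le r$.
\end{proof}

The convexity bound for the zeta factors in $G$ would lose $H^{ck}$, and hence $q^{ck}$, which we cannot afford. We bound these factors by the moments themselves.

\begin{lem}\label{lem:zeta}
The bound \eqref{eq:b1} holds. Moreover, for $\re s\ge1/2$ and $\lambda=\max(0,1+1/k-\re s)$,
\begin{equation}\label{eq:zeta}
|\zeta(s)|\le(k+1)\frac{|s|}{|s-1|}\big(R(|s|+2)\big)^{C\lambda/k}.
\end{equation}
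\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:sep} to $W$ at $z=0$. At $z'$ there are at most $4^k$ terms, each zeta factor is $O(k^3/\rho)$, and Lemma~\ref{lem:A} applies. So $|W(t;0)|\le R^Ct$ for $t\ge1$. By the definition of $\mathcal E_k(\delta)$,
\[
\int_0^T|\zeta(\hf+it)|^{2k}dt\le R^CT^2\qquad(T\ge1).
\]
Suppose that $t_0\ge0$ and $|\zeta(1/2+it_0)|\ge1$. Since $\zeta'(1/2+it)\ll|t|+1$, the modulus of zeta stays above half this value on an interval of length $\gg1/(t_0+1)$ starting at $t_0$. This proves \eqref{eq:b1}.

Now let $g(s)=((s-1)\zeta(s)/s)^k$. We have $|g(s)|\le(R|s+2|)^C$ on $\re s=1/2$, and $|g(s)|\le(k+1)^k$ for $\re s\ge1+1/k$. Rademacher's form of the Phragm\'en--Lindel\"of theorem \cite[Theorem~2]{R} says that between the two lines $|g(s)|$ is at most the weighted geometric mean of these bounds, with weights linear in $\re s$. The weight of the first bound is at most $2\lambda$, which gives \eqref{eq:zeta}.
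\end{proof}

\begin{lem}\label{lem:W}
The second bound of \S\ref{sec:proof} holds.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:G}
|G(z)|\le(RH)^C\qquad\text{if $z$ is $\rho$-admissible and separated.}
\end{equation}
Apply \eqref{eq:zeta} at $s=1+z_i-z_{k+j}$. Here $\re s>1/2$ and $|s/(s-1)|\le1+80k^3/\rho$. The corresponding $\lambda_{ij}$ is at most $\sigma_i+2\rho+1/k$, so
\[
\frac1k\sum_{i,j=1}^k\lambda_{ij}\le\frac12+2\rho k+1\le2 .
\]
Thus the product of the $k^2$ zeta factors is at most $(RH)^C$, and Lemma~\ref{lem:A} gives \eqref{eq:G}.

If $|\re z_j|\le b$ for all $j$, then every point of the polydisc of radius $\rho/4$ about $z$ is $\rho$-admissible, in every ordering of its coordinates. Lemma~\ref{lem:sep} and \eqref{eq:G} give $|W(t;z)|\le(RH)^Ct$ for $t\ge1$.

Next divide the indices into the three blocks
\[
\{1\},\qquad\{2,\ldots,k+1\},\qquad\{k+2,\ldots,2k\},
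\]
on which $z(u,v)$ equals $u$, $0$, and $-v$. For a subset $S$, let $e=0$ if $1\in S$ and $e=1$ otherwise, and let $\ell$ be the number of elements of $S$ in the third block. Define $W_{e,\ell}$ to be the sum of the corresponding terms of \eqref{eq:W}.

Let $u,v$ lie in the range specified for $W_{e,\ell}$, and let $z'$ lie in the polydisc of radius $\rho/4$ about $z(u,v)$. Then each point $(z'_S,z'_{S^c})$ that occurs is $\rho$-admissible:
\begin{itemize}
\item if $(e,\ell)\ne(1,0)$, take $\sigma_i=\re v$ for the $\ell$ entries of $z'_S$ from the third block, and $\sigma_i=0$ for the others;
\item if $(e,\ell)=(1,0)$, use the reflected condition, with $\sigma_i=\re u$ for the entry $z_1'$ and $\sigma_i=0$ for the others.
\end{itemize}
Coordinates of $z'$ from different blocks are distinct, since their real parts differ by at least $b-\rho/2>0$. The poles within a block cancel by symmetry, as above. So $W_{e,\ell}$ is holomorphic near the polydisc. At $z'$, the exponent of $t/2\pi$ in each term is within $k\rho/2$ of $-eu-\ell v$. Lemma~\ref{lem:sep} and \eqref{eq:G} now give \eqref{eq:b2}.

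Finally, restrict $W_{0,0}$ to the line $z(u,v)+\lambda(1,\ldots,2k)$. Each term is $(t/2\pi)^{m\lambda}$, for an integer $m$, times a function that does not depend on $t$ and has a pole of order at most $k^2$ at $\lambda=0$. The value of $W_{0,0}$ at $\lambda=0$ is the sum of the constant Laurent coefficients of these terms. It is therefore a polynomial in $\log t$ of degree at most $k^2$.
\end{proof}

\begin{lem}\label{lem:E}
The bound \eqref{eq:b3} holds.
\end{lem}

\begin{proof}
If $\max_j|z_j|\le T^\eta$, use the definition of $\mathcal E_k(\delta)$. Otherwise $T\le H^{1/\eta}$. Then \eqref{eq:b1} and Lemma~\ref{lem:W} bound both $f$ and $W$ by $(RH)^C$ on $[1,T]$, so $|E_k(T;z)|\le(RH)^C$.
\end{proof}

\section{Large values of the zeta function}\label{sec:large}

It remains to prove the lower bound in Theorem~\ref{thm:max}. Assume \eqref{eq:U}, and allow constants to depend on $D$. Take $\delta=1/10$, so that $R\le k^{Ck^2}$. Let $c>0$ be a small constant, let $T$ be large, and put
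\[
k=\big\lfloor c\sqrt{\log T/\log\log T}\big\rfloor,\qquad\text{so that}\quad k^2\log k\le c^2\log T .
\]
Define $\nu\in\mathbb R^{2k}$ by $\nu_j=-\nu_{k+j}=1+j/k$, and put $\alpha=k^{-1/2}$. We evaluate the moment at the real shifts $z=\alpha\nu$, where one term of \eqref{eq:W} dominates.

\medskip\noindent
\textbf{The error term.} Let $T'\in\{T,2T\}$ and $\alpha_1=1/(4000\log2k)$. The function $g(u)=e^{u^2}E_k(T';u\nu)$ is holomorphic in the strip $0\le\re u\le\alpha_1$. By \eqref{eq:b3}, we have $|g|\le k^{Ck^2}T^{3/5}$ on the left edge.

Throughout the strip, \eqref{eq:zeta} gives $|f(t;u\nu)|\le(RTH)^C$ for $1\le t\le2T$. To bound $W$, apply Lemma~\ref{lem:sep}. The coordinates of $z'$ have real parts of modulus at most $1/(1000\log2k)$, so Lemma~\ref{lem:A} applies to every term. Each zeta factor is $O(k^4H)$, and each exponent of $t/2\pi$ has real part in $[-k,1]$. Thus $|W(t;u\nu)|\le(kH)^{Ck^2}t$.

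It follows that $|g|\le k^{Ck^2}T^C$ in the strip. Since $\alpha/\alpha_1\to0$, the three lines theorem gives
\begin{equation}\label{eq:Ereal}
|E_k(T';\alpha\nu)|\le k^{Ck^2}T^{3/5+o(1)}\le T^{3/4},
\end{equation}
provided $c$ is small enough.

\medskip\noindent
\textbf{The main term.} Let $z=\alpha\nu$. Lemma~\ref{lem:Areal} and $x\zeta(1+x)=1+O(|x|)$ give
\[
G(z_S,z_{S^c})=a_k\,e^{O(k^{3/2}\log k)}\prod_{i\in S,\,j\notin S}(z_i-z_j)^{-1}.
\]
All the differences $|z_i-z_j|$ lie in $[\alpha/k,4\alpha]$. Conrey and Gonek \cite{CG} showed that $\log a_k\sim-k^2\log\log k$. So the term $G_0=G(z)$, which comes from $S=\{1,\ldots,k\}$, is positive and satisfies $G_0\ge k^{k^2/3}$.

There are at most $k^{2\ell}$ sets $S$ with $\ell$ elements greater than $k$. For each of them, all but at most $2k\ell$ factors of the product above also occur in $G_0$, and the exponent of $t/2\pi$ is at most $-2\ell\alpha$. Hence, for $T\le t\le2T$,
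\[
\Big|\frac{W(t;z)}{G_0}-1\Big|\le e^{Ck^{3/2}\log k}\sum_{\ell=1}^k\Big(k^2(4k)^{2k}(T/2\pi)^{-2\alpha}\Big)^\ell\le\frac12 .
\]
The last inequality holds for small $c$, because $\alpha\log T\ge c^{-2}k^{3/2}\log k$.

\medskip\noindent
\textbf{Conclusion.} Together with \eqref{eq:Ereal}, this gives
\[
\int_T^{2T}\prod_{j=1}^k|\zeta(\hf+\alpha\nu_j+it)|^2dt\ge\tfrac12TG_0-2T^{3/4}\ge Tk^{k^2/4}.
\]
So $|\zeta(s_0)|\ge k^{k/8}$ at some $s_0$ with $1/2<\re s_0<3/4$ and $T\le\operatorname{Im}s_0\le2T$. The maximum principle for $\zeta(s)e^{(s-s_0)^2}(s-1)/s$ in the strip $1/2\le\re s\le2$ shows that $|\zeta(s_0)|\ll1+m_{3T}$. Therefore
\[
\log m_{3T}\ge\tfrac18k\log k-O(1)\gg\sqrt{\log T\log\log T},
\]
which completes the proof of Theorem~\ref{thm:max}.\qed

\end{document}
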